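\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Components of semi-stable reductions]{Every smooth projective variety is a component of a semi-stable reduction over the Witt ring}
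\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth projective variety over an infinite perfect field $k$ of positive characteristic is isomorphic to an irreducible component of the special fiber of a projective strictly semi-stable scheme over $W(k)$. The generic fiber can be taken to be the zero locus of a section of an ample homogeneous vector bundle on the product of a projective space and a Grassmannian. We also show that complete intersections in projective space do not suffice for this purpose.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a perfect field of characteristic $p>0$ and $Y$ a smooth projective variety over $k$. Grothendieck's lifting problem asks whether $Y$ is the special fiber of a smooth proper scheme in mixed characteristic. Serre \cite{Serre} found the first counterexample, and Vakil \cite{Vakil} showed that the obstructions can be arbitrarily complicated. Weaker requests fail too. Liedtke and Satriano \cite{LS} studied lifting up to birational equivalence. Bhatt and Snowden \cite{BS} asked whether $Y$ is at least dominated by a liftable smooth proper variety, and van Dobben de Bruyn \cite{vDdB} constructed a surface for which it is not. Recently Hu and Zhang \cite{HZ} found an obstruction to lifting in the $\ell$-adic cohomology ring.

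There is another way to weaken the problem. One keeps $Y$ and the unramified base $W=W(k)$, and allows the lifting to have semi-stable rather than good reduction.

\begin{prob}\label{prob}
Is there a projective strictly semi-stable scheme over $W$ whose special fiber has an irreducible component isomorphic to $Y$?
\end{prob}

We know of no printed source for this form of the lifting problem, nor of an earlier answer. Two constructions come close. One can take a complete intersection in $\PP^N_W$ whose special fiber contains $Y$ as a component, as in linkage theory \cite{PS}; see \cite{Kollar} for a related construction of exceptional divisors. The total space is then in general singular along a determinantal locus in $Y$. Alternatively, following Sheng and Shentu \cite[Proposition 3.3]{SS}, one can blow up $\PP^N_W$ along $Y$. The result is semi-stable, but the new component is a projective bundle over $Y$.

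We answer Problem \ref{prob} affirmatively for every infinite $k$, in all dimensions and characteristics. The proof works over any discrete valuation ring with infinite residue field. For finite $k$ we obtain the result only after a finite extension of $k$ (Remark \ref{finite}).

\begin{thm}\label{main}
Let $R$ be a discrete valuation ring with fraction field $K$ and infinite residue field $k$. Let $V$ be a smooth projective $R$-scheme with geometrically connected fibers, and let $Y\subsetneq V_k$ be a smooth geometrically connected closed subvariety of dimension $n\geq1$. Then there are a Grassmannian $G$ over $R$, a projective strictly semi-stable $R$-scheme $X$ of relative dimension $n$, and an $R$-morphism $X\to V\times G$ with the following properties.
\begin{enumerate}
\item $Y$ is an irreducible component of $X_k$, and $X\to V$ restricts to the given embedding of $Y$.
\item The rest of $X_k$ meets $Y$ in a simple normal crossing divisor which is the sum of three smooth very ample divisors.
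\item $X_K$ is geometrically connected. It maps isomorphically onto the zero scheme, of the expected codimension, of a section of an ample vector bundle on $(V\times G)_K$. This bundle is homogeneous if $V=\PP^N_R$.
\end{enumerate}
\end{thm}

By Serre's example, the divisor in (2) cannot always be empty. The Grassmannian in (3) cannot be dropped either: in \S4 we show that some smooth projective varieties are not components of any semi-stable reduction of a complete intersection in projective space.

The proof starts from an embedding of $Y$ into a component of a semi-stable scheme and removes the normal bundle, one quotient at a time. A quotient is removed by a section of a vector bundle whose derivative along $Y$ is the quotient map multiplied by the equation of a hypersurface $H\subset Y$. We then blow up $H$, which does not change the generic fiber. Blowing up a center in the special fiber to obtain a semi-stable scheme is the construction of \cite{SS}. Over a field, Koll\'ar and Voisin \cite{KV} use a closely related device to turn a smooth subvariety, after blowups, into a connected component of the zero locus of a section of a vector bundle. Their results are not needed here.

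\section{Semi-stable schemes and split embeddings}
In this section and the next, $R$, $K$ and $k$ are as in Theorem \ref{main}, and $\pi$ is a uniformizer of $R$. We use the following projective version of \cite[2.16]{deJong}, and omit the word ``strictly''.

\begin{defn}
A \emph{semi-stable scheme} is a regular, flat, projective $R$-scheme $Z$ of pure relative dimension with the following properties: $Z_k$ is reduced, and for each nonempty set $I$ of irreducible components of $Z_k$, their intersection $Z_I$ is empty or smooth over $k$ of codimension $|I|$ in $Z$. The \emph{stratum} indexed by $I$ is the complement in $Z_I$ of the remaining components.
\end{defn}

The strata form a finite partition of $Z_k$ into smooth locally closed subschemes. The local structure is standard, and we recall it in the form we need.

\begin{lem}\label{local}
Let $Z$ be semi-stable, $z\in Z_k$ a closed point, and $S$ the stratum containing $z$. Let $x_0,\dots,x_l$ be local equations of the components through $z$, chosen so that their product is $\pi$. Let $w_1,\dots,w_e$ be functions vanishing at $z$ whose restrictions to $S$ have independent differentials at $z$. Then the morphism to
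$$\Spec R[x_0,\dots,x_l,w_1,\dots,w_e]/(x_0\cdots x_l-\pi)$$
defined near $z$ by these functions is smooth at $z$.
\end{lem}
\begin{proof}
The fiber over the origin is $S\cap\{w=0\}$, which is smooth over $k$ of codimension $l+1+e$ in $Z$ at $z$. Hence $(x,w)$ is a regular sequence in $\sO_{Z,z}$. It is also a regular system of parameters of the target at the origin. So the morphism is flat at $z$, with smooth fiber.
\end{proof}

Conversely, a projective $R$-scheme of pure relative dimension which has such smooth charts, Zariski locally along its special fiber, is semi-stable. Indeed, the charts cover the whole scheme by properness. They also show that the generic fiber is smooth.

Let $Z_0$ be a component of $Z_k$. We call a smooth closed subscheme $C\subset Z_0$ \emph{transversal} if, for every nonempty set $I$ of components other than $Z_0$, the scheme $C\cap Z_I$ is empty or smooth of codimension $|I|$ in $C$.

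\begin{lem}\label{operations}
Let $Z$ be semi-stable.
\begin{enumerate}
\item If $C\subsetneq Z_0$ is transversal, then $\Bl_CZ$ is semi-stable. Its special fiber is the sum of the exceptional divisor, the strict transform $\Bl_CZ_0$ of $Z_0$, and the preimages of the other components.
\item Let $\sigma$ be a section of a vector bundle of rank $r$ on $Z$. Suppose that for every stratum $S$, the derivative of $\sigma|_S$ is surjective at each zero of $\sigma|_S$. Then the zero scheme $Z'$ of $\sigma$ is semi-stable, of codimension $r$ in $Z$. The components of $Z'_k$ are the connected components of the intersections of $Z'$ with the components of $Z_k$.
\end{enumerate}
\end{lem}
\begin{proof}
For smooth $Z$, (1) is contained in \cite[Proposition 3.3]{SS}. In general, apply Lemma \ref{local} at a closed point of $C$, with $x_0$ an equation of $Z_0$ and $w$ a lift of a minimal set of equations of $C$ in $Z_0$. Blowing up commutes with flat base change, so it suffices to blow up the ideal $(x_0,w)$ in the model. In the chart where $x_0$ generates this ideal, the equation is still $x_0\cdots x_l=\pi$. In the chart where $w_i$ generates it, the equation is $w_i(x_0/w_i)x_1\cdots x_l=\pi$. This proves (1).

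For (2), apply Lemma \ref{local} at a closed point of $Z'_k$, taking for $w$ the $r$ coordinates of $\sigma$, and restrict to $w=0$.
\end{proof}

Let now $Y\subset Z_0$ be transversal and connected. Its \emph{boundary} is the simple normal crossing divisor $B=(Z_k-Z_0)|_Y$. Since $Z_k$ is a principal divisor, $\sO_Z(Z_0)|_Y\cong\sO_Y(-B)$. The normal bundles therefore fit into an exact sequence
\begin{equation}\label{normal}
0\to N_{Y/Z_0}\to N_{Y/Z}\to\sO_Y(-B)\to0.
\end{equation}

\begin{defn}
We call $Y\subset Z_0\subset Z$ a \emph{split embedding} if $Z$ is semi-stable, $Y$ is transversal, and \eqref{normal} splits.
\end{defn}

When $Z$ is smooth, the class of \eqref{normal} is the obstruction to lifting $Y$ inside $Z$ modulo $\pi^2$. It can be killed by creating a boundary.

\begin{lem}\label{splitting}
Let $P$ be a smooth projective $R$-scheme with geometrically connected fibers, and let $Y\subset P_k$ be a smooth connected closed subvariety of positive dimension. There is a smooth divisor $\Delta\subset P_k$ such that $Z=\Bl_\Delta P$ contains a split embedding $Y\subset Z_0\subset Z$ with $Z_0=P_k$. Its boundary $Y\cap\Delta$ is smooth and very ample.
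\end{lem}
\begin{proof}
Fix a very ample $\sO(1)$ on $P$ and $a>0$ with $H^1(Y,N_{Y/P_k}(a))=0$. By Bertini's theorem, choose $\Delta\in|\sO_{P_k}(a)|$ such that $\Delta$ and $Y\cap\Delta$ are smooth divisors in $P_k$ and $Y$. By Lemma \ref{operations}(1), $Z$ is semi-stable. The strict transform $Z_0$ of $P_k$ is isomorphic to $P_k$ and meets the exceptional divisor along $\Delta$. Hence $Y\subset Z_0$ is transversal with boundary $Y\cap\Delta$. The class of \eqref{normal} lies in $H^1(Y,N_{Y/P_k}(a))=0$.
\end{proof}

\section{The construction}

\subsection{Removing a quotient of the normal bundle}
The following proposition is the main step. It lowers the codimension of a split embedding without modifying $Y$.

\begin{prop}\label{key}
Let $Y\subset Z_0\subset Z$ be a split embedding with boundary $B$ and $\dim Y\geq1$. Let $L$ be a very ample line bundle on $Z$, let $F$ be a vector bundle of rank $r\geq1$ on $Z$, and let
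$$\varphi:N_{Y/Z_0}\to F|_Y$$
be a surjection. For every sufficiently large $d$, there are a smooth divisor $H\subset Y$ with $\sO_Y(H)\cong L^d|_Y$ and a semi-stable closed subscheme $Z'\subset\Bl_HZ$ such that:
\begin{enumerate}
\item the strict transform of $Y$, which is isomorphic to $Y$, gives a split embedding $Y\subset Z'_0\subset Z'$ with boundary $B+H$;
\item $N_{Y/Z'_0}\cong\ker(\varphi)\otimes L^{-d}|_Y$;
\item $Z'_K\subset Z_K$ is the zero scheme, of codimension $r$, of a section of $F\otimes L^d$.
\end{enumerate}
\end{prop}

\begin{proof}
We define a family of sections, prove that a general member satisfies the hypothesis of Lemma \ref{operations}(2), and then compute the normal bundles.

\medskip
\emph{Step 1: the family.} Let $J\subset\sO_Z$ be the ideal of $Y$. Choose a retraction $\rho:N_{Y/Z}\to N_{Y/Z_0}$, and put
$$\psi=\varphi\circ\rho\in H^0(Y,J/J^2\otimes F).$$
Take $d$ so large that
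\begin{equation}\label{large}
H^1(Z,J^2\otimes F\otimes L^d)=0,\qquad J^2\otimes F\otimes L^{d-1}\text{ is globally generated}.
\end{equation}
By Bertini's theorem, choose $h\in H^0(Y,L^d|_Y)$ whose zero scheme $H$ is a smooth divisor meeting every $Y\cap Z_I$ transversally. Then $H\subset Z_0$ is transversal, so $\wt Z=\Bl_HZ$ is semi-stable. Let $\beta:\wt Z\to Z$ be the blowup, $E$ its exceptional divisor, and $\wt Y\subset\wt Z_0$ the strict transforms of $Y\subset Z_0$. Since $H$ is a Cartier divisor on $Y$, we have $\wt Y\cong Y$. Moreover $\wt Y$ is transversal with boundary $B+H$.

By \eqref{large}, $h\psi$ lifts to a section $s_0\in H^0(Z,J\otimes F\otimes L^d)$. We consider the sections
$$s_q=s_0+q,\qquad q\in\Lambda:=H^0(Z,J^2\otimes F\otimes L^d).$$
Near a point of $Y$, trivialize $L$ and $F$, extend $h$ to a function on $Z$, and choose a minimal set of generators $u_0,\dots,u_c$ of $J$ with $u_0$ an equation of $Z_0$. Then
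\begin{equation}\label{form}
s_q=h\sum_{i=0}^ca_iu_i+\sum_{i,l=0}^cb_{il}u_iu_l,\qquad a_i,b_{il}\in\sO_Z^{\oplus r}.
\end{equation}
The $a_i$ do not depend on $q$. Along $Y$, the matrix $(a_0,\dots,a_c)$ represents $\psi$, and $(a_1,\dots,a_c)$ represents $\varphi$. Both have rank $r$.

The ideal of $H$ is $(u_0,\dots,u_c,h)$, and \eqref{form} lies in its square. Dividing $\beta^*s_q$ by the square of the equation of $E$, we get a section
$$\sigma_q\in H^0\big(\wt Z,\beta^*(F\otimes L^d)(-2E)\big).$$
Its restriction to $\wt Z_k$ depends only on the class of $q$ in $\Lambda/\pi\Lambda$, and does so affine linearly. Let $\mathbf A$ be the affine space attached to this finite-dimensional $k$-vector space.

In Steps 2--4, points are taken over an algebraic closure $\bar k$. For a point $x$ of a stratum $S$ of $\wt Z_k$, call $q\in\mathbf A$ \emph{bad at $x$} if $\sigma_q(x)=0$ and the derivative of $\sigma_q|_S$ at $x$ is not surjective. We will use the following fact: for $a\geq1$, the non-surjective linear maps $\bar k^b\to\bar k^a$ form a closed subset of codimension $\max(b-a+1,0)$.

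\medskip
\emph{Step 2: points of $\wt Y$.} The subscheme $\wt Y$ lies in the chart $u_i=hu'_i$, where it is defined by $u'_0=\dots=u'_c=0$. There
\begin{equation}\label{nearY}
\sigma_q=\sum_ia_iu'_i+\sum_{i,l}b_{il}u'_iu'_l.
\end{equation}
Thus $\sigma_q$ vanishes on $\wt Y$. Since $\wt Y$ is transversal, $u'_1,\dots,u'_c$ have independent differentials on the stratum through any point of $\wt Y$, while $u'_0$ vanishes on that stratum. As $(a_1,\dots,a_c)$ has rank $r$, no $q$ is bad at a point of $\wt Y$.

\medskip
\emph{Step 3: points outside $E\cup\wt Y$.} These are the points of $Z_k\setminus Y$. Let $x$ be one of them, and let $m$ be the dimension of its stratum $S$. The module $\Lambda$ contains all products of a section of $L$ and a section of $J^2\otimes F\otimes L^{d-1}$. Since $L$ is very ample, \eqref{large} shows that the affine linear map sending $q$ to the first order jet of $\sigma_q|_S$ at $x$ is surjective. So the parameters which are bad at $x$ have codimension
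$$r+\max(m-r+1,0)\geq m+1$$
in $\mathbf A$.

\medskip
\emph{Step 4: points of $E\setminus\wt Y$.} This set is covered by finitely many charts in which some $u_j$ generates the ideal of $E$. In such a chart put $z_i=u_i/u_j$, so that $z_j=1$, and $w=h/u_j$. Then $E$ is $U\times\A^c\times\A^1$, where $U$ is open in $H$ and the coordinates on the last two factors are $(z_i)_{i\neq j}$ and $w$.

The component $\wt Z_0$ cuts out $\{z_0=0\}$ on $E$, and the remaining components cut out divisors pulled back from $U$. So in this chart a stratum $S\subset E$ has the form $\bar S\times\A^1$, with
$$\bar S=U'\times\{z_0=0\}\quad\text{or}\quad\bar S=U'\times\{z_0\neq0\}$$
for a smooth locally closed $U'\subset U$. Put $m=\dim S$. By \eqref{form},
$$\sigma_q|_S=w\alpha+\gamma_q,\qquad\alpha=\sum_ia_iz_i,\quad\gamma_q=\sum_{i,l}b_{il}z_iz_l.$$
Both $\alpha$ and $\gamma_q$ are vector-valued functions on $\bar S$, and $\alpha$ does not depend on $q$.

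We claim that the first order jet of $\gamma_q$ at any point of $\bar S$ takes every value as $q$ varies. By \eqref{large}, a local section of $J^2\otimes F\otimes L^d$ is a combination of global sections of $J^2\otimes F\otimes L^{d-1}$ whose coefficients are local sections of $L$. Its contribution to the jet depends only on the first order jets of these coefficients on $H$. Those are attained by $\bar k$-combinations of global sections of $L$. So it suffices to realize all jets by local sections. The local section $fu_iu_j$, with $f\in\sO_Z^{\oplus r}$, contributes $f|_H\,z_i$. Since $z_j=1$, these functions span all first order jets on $U\times\A^c$, hence on $\bar S$. This proves the claim.

Let $x\in S$. The vanishing of $\sigma_q(x)$ imposes $r$ conditions on the value of $\gamma_q$. The derivative of $\sigma_q|_S$ in the direction $w$ is $\alpha(x)$. By the claim, its derivative in the $m-1$ directions of $\bar S$ is arbitrary, independently of the value. We distinguish two cases.

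Suppose that $\alpha(x)\neq0$. The derivative is surjective if and only if the induced map $T\bar S\to\bar k^r/\bar k\alpha(x)$ is. If $r=1$, no parameter is bad at $x$. If $r\geq2$, the bad parameters have codimension
$$r+\max\big((m-1)-(r-1)+1,0\big)\geq m+1.$$

Suppose that $\alpha(x)=0$. Then the bad parameters have codimension
$$r+\max(m-r,0)\geq m.$$
However, these points $x$ form a set of dimension at most $m-r<m$. Indeed, $\psi$ and $\varphi$ both have rank $r$. So over each point of $U'$, the equation $\sum a_iz_i=0$ defines a linear subspace which is empty or of codimension $r$, both in $\PP^c$ and in the hyperplane $\{z_0=0\}$.

\medskip
\emph{Step 5: conclusion.} By Steps 2--4, the set of pairs $(x,q)$ with $q$ bad at $x$ has dimension less than $\dim\mathbf A$. Its image in $\mathbf A_{\bar k}$ is therefore not dense. Since $k$ is infinite, some $q\in\Lambda$ is bad nowhere. Let $Z'$ be the zero scheme of $\sigma_q$. It is semi-stable by Lemma \ref{operations}(2). It satisfies (3) because $\beta$ is an isomorphism over $K$.

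Let $Z'_0$ be the connected component of $Z'\cap\wt Z_0$ containing $\wt Y$. The description of the components in Lemma \ref{operations}(2) shows that $\wt Y\subset Z'_0$ is transversal with boundary $B+H$. The substitution $u_i=hu'_i$ gives compatible identifications
$$N_{\wt Y/\wt Z}=N_{Y/Z}(-H),\qquad N_{\wt Y/\wt Z_0}=N_{Y/Z_0}(-H).$$
The bundle $\beta^*(F\otimes L^d)(-2E)$ restricts to $F|_Y(-H)$ on $\wt Y$. By \eqref{nearY}, the derivative of $\sigma_q$ along $\wt Y$ is the twist of $\psi$ by $\sO_Y(-H)$. Consequently
$$N_{\wt Y/Z'}=\ker(\psi)(-H),\qquad N_{\wt Y/Z'_0}=\ker(\varphi)(-H).$$
This proves (2). Finally, $\rho$ restricts to a retraction $\ker(\psi)\to\ker(\varphi)$. So the new embedding is split, which proves (1).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{key} requires the quotient of the normal bundle to extend to the ambient scheme. We arrange this with a Grassmannian.

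Put $N=N_{Y/V_k}$ and $c=\operatorname{rk}N\geq1$. Fix a very ample $\sO(1)$ on $V$ and an integer $e$ such that $N(e)$ is globally generated. Choose a surjection $\sO_Y^{\oplus M}\to N(e)$ with $M>c$. Let $G$ be the Grassmannian over $R$ of rank $c$ quotients of $\sO^{\oplus M}$, with universal quotient $Q$. We obtain a morphism $g:Y\to G_k$ with $g^*Q\cong N(e)$.

Put $P=V\times G$ and embed $Y$ in $P_k$ by the graph of $g$. The inclusions $Y\subset Y\times G_k\subset P_k$ give an exact sequence
\begin{equation}\label{filtration}
0\to T_G|_Y\to N_{Y/P_k}\to Q(-e)|_Y\to0.
\end{equation}
Both outer terms are restrictions of vector bundles on $P$. From now on we omit pullbacks from the notation.

By Lemma \ref{splitting}, there is a split embedding $Y\subset Z_0\subset Z=\Bl_\Delta P$ with $N_{Y/Z_0}=N_{Y/P_k}$. Choose a very ample line bundle $L_1$ on $Z$. Apply Proposition \ref{key} to $F_1=Q(-e)$ and the surjection in \eqref{filtration}, with $d_1\gg0$. We obtain a split embedding
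$$Y\subset Z'_0\subset Z',\qquad Z'\subset\Bl_{H_1}Z,$$
with $N_{Y/Z'_0}\cong F_2|_Y$, where $F_2=T_G\otimes L_1^{-d_1}$.

Choose a very ample line bundle $L_2$ on $\Bl_{H_1}Z$. Apply Proposition \ref{key} again, to $L_2|_{Z'}$ and the isomorphism $N_{Y/Z'_0}\cong F_2|_Y$, with $d_2\gg0$. We obtain a split embedding
$$Y\subset X_0\subset X,\qquad X\subset\Bl_{H_2}Z',$$
with $N_{Y/X_0}=0$. Since $X_0$ is smooth and irreducible, $Y=X_0$. The composite $X\to Z'\to Z\to P$ restricts to the graph embedding on $Y$, and the boundary of $Y$ is $(Y\cap\Delta)+H_1+H_2$. This proves (1) and (2).

The schemes $Z$ and $\Bl_{H_1}Z$ both have generic fiber $P_K$. So $L_1$ and $L_2$ restrict to ample line bundles on $P_K$. We may take $d_1$, and then $d_2$, so large that the bundles $F_i\otimes L_i^{d_i}$ are ample on $P_K$. By Serre vanishing, we may also assume that every section of $F_2\otimes L_2^{d_2}$ over $Z'_K$ extends to $P_K$. Then $X_K$ is the zero scheme, of the expected codimension, of a section of
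$$(F_1\otimes L_1^{d_1})\oplus(F_2\otimes L_2^{d_2})$$
on $P_K$. If $V=\PP^N_R$, this bundle is homogeneous under $\mathrm{SL}_{N+1}\times\mathrm{SL}_M$, because $Q$, $T_G$ and all line bundles on $P_K$ are.

It remains to check connectedness. Let $T$ be a smooth projective geometrically connected $K$-variety, $L$ an ample line bundle, and $F$ a vector bundle of rank $r<\dim T$. For $d\gg0$, Serre duality and Serre vanishing give
$$H^i\big(T,\textstyle\bigwedge^iF^\vee\otimes L^{-id}\big)=0,\qquad1\leq i\leq r.$$
Let $T'$ be a zero scheme of codimension $r$ of a section of $F\otimes L^d$. By the Koszul complex, the ideal of $T'$ has vanishing $H^1$, so $H^0(T',\sO_{T'})=K$. Applying this to $T=P_K$ and then to $T=Z'_K$ proves (3). \qed

\begin{rmk}\label{finite}
We used that $k$ is infinite only to choose rational points in finitely many nonempty open subsets of affine or projective spaces. For finite $k$ and $R=W(k)$, the theorem therefore holds after replacing $k$ by a finite extension. We do not prove it over $k$ itself.
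\end{rmk}

\subsection{Two consequences}
The freedom in the choice of $V$ lets us extend additional data from $Y$ to $X$.

\begin{cor}
Let $Y$ be a smooth projective geometrically connected variety of positive dimension over $k$, and let $E_1,\dots,E_s$ be vector bundles on $Y$. Let $f:Y\to T_k$ be a morphism, where $T$ is a smooth projective $R$-scheme with geometrically connected fibers. Then $Y$ is a component of the special fiber of a semi-stable scheme $X$ such that $f$ extends to an $R$-morphism $X\to T$ and every $E_i$ extends to a vector bundle on $X$.
\end{cor}
\begin{proof}
Embed $Y$ in $\PP^N_k$ with positive codimension. For $e\gg0$, each $E_i(e)$ is the pullback of the universal quotient under a morphism to a Grassmannian $G_{i,k}$. Apply Theorem \ref{main} to the resulting embedding of $Y$ in the special fiber of $V=\PP^N_R\times T\times\prod_iG_i$.
\end{proof}

A projective bundle created by blowing up a smooth model can be contracted again. The component given by Theorem \ref{main} cannot be removed in this way when it is not ruled. For example, by \cite{vDdB} there is, for every prime $p$, a smooth projective surface $S$ over $\overline{\F}_p$ which is not rationally dominated by any smooth proper variety that lifts to characteristic zero.

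\begin{cor}
Let $W=W(\overline{\F}_p)$. There is a smooth projective surface over $W[1/p]$, with a semi-stable model over $W$, such that the special fiber of every regular proper model over $W$ has a component birational to $S$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to $Y=S$, and let $X'$ be any regular proper model of $X_K$. The component $S\subset X_k$ defines a divisorial valuation of the common function field. If its center on $X'$ had codimension at least two, then $S$ would be ruled, by Abhyankar's theorem \cite[VI.1.2]{KollarBook}. But a ruled surface is birational to $C\times\PP^1$ for a smooth projective curve $C$, and this product lifts. So the center is a component of the special fiber of $X'$, and it is birational to $S$.
\end{proof}

\section{An obstruction for complete intersections}
One might hope to replace the zero loci in Theorem \ref{main}(3) by complete intersections in projective space. The second Chern class rules this out. In this section $k$ is algebraically closed, $\ell$ is a prime invertible in $k$, and Tate twists are omitted.

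\begin{thm}\label{obstruction}
Let $X$ be a semi-stable scheme over $R$ whose generic fiber is a complete intersection of dimension $n\geq4$ in projective space. Let $Y$ be a component of $X_k$ such that $H^2(Y,\Q_\ell)$ is spanned by an ample class $\eta$. Then $\ch_2(T_Y)\in\Q_\ell\,\eta^2$ in $H^4(Y,\Q_\ell)$.

In particular, the Grassmannian $\Gr(2,5)$ is not a component of the special fiber of any such $X$.
\end{thm}

We use Chow groups, Chern classes and intersections with Cartier divisors on schemes over $R$, as in \cite[\S2 and \S20.1]{Fulton}. We first determine the contribution of cycles in the special fiber.

\begin{lem}\label{vertical}
Let $X$ and $Y$ be as in Theorem \ref{obstruction}, and let $C\subset X_k$ be an integral closed subscheme of dimension $n-1$. Then the class of $Y\cdot[C]$ in $H^4(Y,\Q_\ell)$ lies in $\Q_\ell\,\eta^2$.
\end{lem}
\begin{proof}
If $C\subset Y$, then $Y\cdot[C]=c_1(\sO_X(Y)|_Y)\cap[C]$ is a product of two divisor classes on $Y$, and the assertion is clear.

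Otherwise $C$ is a divisor on another component $X_j$, which is smooth. Put $D=Y\cap X_j$. By commutativity of the intersection of divisors on $X_j$, the class $Y\cdot[C]$ is the direct image in $Y$ of $c_1(\sO_{X_j}(C)|_D)\cap[D]$. We may assume that $D$ is nonempty. It is then a smooth divisor whose class is a positive multiple of $\eta$, so it is ample. Since $\dim D\geq3$, the weak Lefschetz theorem shows that $H^2(D,\Q_\ell)$ is spanned by $\eta|_D$. The direct image is therefore a multiple of $\eta\cdot[D]$, hence of $\eta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Choose a closed embedding of $X$ in a projective space $\PP$ over $R$. It is a regular embedding, since both schemes are regular. Put
$$\tau=[T_{\PP/R}|_X]-[N_{X/\PP}]\in K^0(X).$$
Then $\tau|_{X_K}=[T_{X_K}]$. Comparing the normal sequences of $Y\subset X\subset\PP$ and $Y\subset\PP_k\subset\PP$ gives
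\begin{equation}\label{tau}
\tau|_Y=[T_Y]+[\sO_X(Y)|_Y]-[\sO_Y].
\end{equation}

Suppose that $X_K\subset\PP^N_K$ has multidegree $(d_i)$. Then
$$\ch_2(T_{X_K})=\lambda\,c_1(\sO(1))^2,\qquad\lambda=\tfrac12\Big(N+1-\sum d_i^2\Big),$$
in the rational Chow group of $X_K$. Since $X$ is regular, $\sO(1)$ extends to a line bundle $L$ on $X$. The class
$$\big(\ch_2(\tau)-\lambda\,c_1(L)^2\big)\cap[X]$$
vanishes on $X_K$. By the localization sequence, it is a rational combination of classes of $(n-1)$-dimensional subvarieties of $X_k$. Intersecting with $Y$ and applying Lemma \ref{vertical}, we find
$$\ch_2(\tau|_Y)-\lambda\,c_1(L|_Y)^2\in\Q_\ell\,\eta^2.$$
The square of every divisor class on $Y$ lies in $\Q_\ell\,\eta^2$. So \eqref{tau} gives the first assertion.

Finally, let $Y=\Gr(2,5)$, with universal subbundle $U$ and $\eta=c_1(U^\vee)$. Then $\dim Y=6$, the class $\eta$ spans $H^2(Y,\Q_\ell)$, and $\eta^2,c_2(U)$ form a basis of $H^4(Y,\Q_\ell)$. From $[T_Y]=5[U^\vee]-[U^\vee\otimes U]$ we get
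$$\ch_2(T_Y)=\ch_2(U)+\eta^2=\tfrac32\eta^2-c_2(U),$$
which is not a multiple of $\eta^2$.
\end{proof}

\end{document}
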